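\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
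\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ur}{\mathrm{ur}}

\begin{document}

\title[Class groups and Tate-Shafarevich group]
{Class groups of division fields and the Tate-Shafarevich group of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every elliptic curve $E$ over $\Q$ and every odd prime $p$, we bound the $E[p]$-part of the class group of $\Q(E[p])$ from below in terms of the Selmer group. When $E[p]$ is irreducible we give a formula for it. This settles a question of Prasad and Shekhar: the implication they proposed always holds, while its converse fails, for $p=5$ for more than $20\%$ of all elliptic curves. We then prove a corrected converse, which recovers the full structure of the $p^\infty$-Selmer group from class groups and the root number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

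Fix an elliptic curve $E$ over $\Q$ and an odd prime $p$. Write $V=E[p]$, $K=\Q(V)$ and $G=\Gal(K/\Q)\subset\GL_2(\F_p)$. The class group $\Cl_K$ is a $G$-module, and we wish to compare the two integers
\[
m=\dim_{\F_p}\Hom_G(\Cl_K,V),\qquad s=\dim_{\F_p}\Sel_p(E/\Q).
\]
For irreducible $V$, the integer $m$ is the multiplicity of $V$ as a quotient of $\Cl_K$.

In search of a version of the Herbrand-Ribet theorem for $\GL_2$, Prasad and Shekhar \cite[Theorem 3.1]{PS} proved that $m\geq s-1$ under four hypotheses: good reduction at $p$, a ramification condition when $a_p\equiv1 \bmod p$, Tamagawa numbers $c_v$ prime to $p$, and irreducibility of $V$. Dainobu \cite[\S2]{Da3} obtained the same inequality with the first two replaced by $E(\Q_p)[p]=0$. He also treated symmetric powers \cite{Da1}, and showed that a curve of rank one can have $m>0$ \cite{Da2}. Lower bounds for the class number of $\Q(E[p^n])$ coming from rational points are found in \cite{SY}, \cite{Hi} and \cite{Da2}. Ray and Weston \cite{RW} deduced from \cite{PS} that $m>0$ for a proportion at least about $1/p$ of all curves, assuming the finiteness of $\Sh$ and Delaunay's heuristics.

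Let $S$ be the set of primes $v$ with $p\mid c_v$ and $E(\Q_v)[p]\neq0$, and put $\tau=\#S$. We prove the following.

\begin{enumerate}
\item For every $E$ and every odd $p$, with no hypothesis, $m\geq s-1-\tau$. For irreducible $V$, the term $\tau$ disappears on passing from $K$ to $\Q(E[p^n])$, as soon as $p^n$ divides no Tamagawa number (Theorem \ref{main}).
\item For irreducible $V$ there is an exact formula $m=\sigma-1+\dim Y$, where $\sigma$ counts certain explicit bad primes and $Y$ is a modified Selmer group (Theorem \ref{formula}). Unconditionally, $m$ exceeds any given bound for $100\%$ of elliptic curves. So does the multiplicity of every irreducible representation of $\GL_2(\F_p)$ over $\F_p$ of dimension less than $p$ (Theorem \ref{density}).
\item For irreducible $V$ and $p\geq7$, the group $\Sel_{p^\infty}(E/\Q)$ can be read off, up to isomorphism, from the root number and the class groups of the fields $\Q(E[p^n])$ and their subfields (Theorem \ref{structure}). No condition on the reduction or the Tamagawa numbers is needed.
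\end{enumerate}

Two points are left open. For $p=3,5$ we prove (3) only when $E$ is semistable at $p$ and at the primes of $S$. Also, we produce curves with $s=0$ and $m>0$ only for $p=3$ and $p=5$. For larger $p$ their existence would follow from (2) if a positive proportion of curves had $s=0$.

\section{The main question}

The problem posed in \cite[\S2]{PS} can be put as follows.

\begin{question}\label{ques}
Suppose that $E(\Q)=0$, that $G=\GL_2(\F_p)$, and that $p$ divides no Tamagawa number of $E$. If $p$ divides the order of $\Sh(E)$, must $V$ be a quotient of $\Cl_K$? If $V$ is a quotient of $\Cl_K$, must $p$ divide the order of $\Sh(E)$?
\end{question}

The question presupposes that $\Sh(E)$, or at least its $p$-primary part, is finite. The first answer is yes (Corollary \ref{yes}), and the second is no (Example 1 and Corollary \ref{no}). The second implication fails because cohomology classes which are ramified over $\Q$ can become unramified over $K$. It becomes true if the unramified extension of $K$ is required to come from a certain subfield of degree $p^2-1$ (Corollary \ref{HR}).

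We set up some notation. Put $M_n=E[p^n]$, $K_n=\Q(M_n)$ and $G_n=\Gal(K_n/\Q)$. Let $\omega=\det V$ be the cyclotomic character mod $p$. The letters $v,\ell$ denote finite primes; as $p$ is odd, the real place imposes no condition. We write $I_v\subset\Gamma_v$ for inertia and decomposition groups in $\Gal(\overline\Q/\Q)$, and $h^0$ for $\dim H^0$. For a finite module $M$, the unramified subgroup $H^1_{\ur}(\Q_v,M)$ has the same order as $H^0(\Q_v,M)$. Three known results will be used repeatedly.

\begin{enumerate}
\item[(A)] The group $H^1(\Q_v^{\ur}/\Q_v,E(\Q_v^{\ur}))$ is isomorphic to $H^1(\F_v,\Phi_v)$, where $\Phi_v$ is the component group of the N\'eron model \cite[Proposition I.3.8]{Mi}. So it has order $c_v$. Its $p$-part is cyclic, because $\Phi_v$ is cyclic or of order $4$.
\item[(B)] Let $W$ be a finite Galois module over $\F_p$, and let $L_v\subset H^1(\Q_v,W)$ be subspaces, almost all equal to $H^1_{\ur}$. Let $H\subset H^1(\Q,W)$ be defined by the local conditions $L_v$, and $H'\subset H^1(\Q,W^\vee(1))$ by their annihilators. The Greenberg-Wiles formula \cite[(8.7.9)]{NSW} is
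\begin{align*}
\dim H-\dim H'={}&h^0(\Q,W)-h^0(\Q,W^\vee(1))-h^0(\R,W)\\
&+\sum_v\big(\dim L_v-h^0(\Q_v,W)\big).
\end{align*}
\item[(C)] One has $\Sel_{p^\infty}(E/\Q)\cong(\Q_p/\Z_p)^r\oplus B\oplus B$ with $B$ finite \cite{Ca}, and $(-1)^r$ is the root number of $E$ \cite[Theorem 1.4]{DD}.
\end{enumerate}

\section{From Selmer group to class group}

Let $R_n\subset H^1(\Q,M_n)$ be the group of everywhere unramified classes. Class field theory identifies $\Hom_{G_n}(\Cl_{K_n},M_n)$ with the everywhere unramified classes in $H^1(K_n,M_n)^{G_n}$. Restriction therefore gives a map
\begin{equation}\label{res}
R_n\longrightarrow\Hom_{G_n}(\Cl_{K_n},M_n).
\end{equation}
Inside $H^1(\Q_v,M_n)$, let $\cU_v$ be the unramified subgroup, and let $\cK_v$ be the image of the Kummer map $\kappa_n$. Put $t_v=\min(n,\ord_p c_v)$ for $v\in S$, and $t_v=0$ for $v\notin S$.

\begin{lemma}\label{local}
The index $[\cU_v:\cU_v\cap\cK_v]$ divides $p^{t_v}$. The index $[\cK_v:\cU_v\cap\cK_v]$ divides $p^{t_v}$ if $v\neq p$, and divides $p^{n+t_p}$ if $v=p$.
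\end{lemma}

\begin{proof}
The map $H^1(\Q_v,M_n)\to H^1(\Q_v,E)$ has kernel $\cK_v$, and it sends $\cU_v$ into the $p^n$-torsion of the group in (A). Moreover $\#\cU_v=\#E(\Q_v)[p^n]$, so $\cU_v=0$ when $E(\Q_v)[p]=0$. This proves the first assertion.

The group $E(\Q_v)$ has a subgroup of finite index isomorphic to $\Z_v$. Hence $\#\cK_v=\#(E(\Q_v)/p^n)$ equals $\#\cU_v$ for $v\neq p$, and equals $p^n\#\cU_v$ for $v=p$. The second assertion follows from the first.
\end{proof}

Recall that all cohomology groups of $M_n$ vanish for a group containing a scalar $\lambda\not\equiv1\bmod p$. Note also that an irreducible $V$ is absolutely irreducible, since complex conjugation has eigenvalues $1$ and $-1$.

\begin{lemma}\label{group}
\begin{enumerate}
\item[(a)] Let $J\subset\GL(V)$ have a normal subgroup $P$ of order $p$, and let $\chi$ be the character of $J$ on $V/V^P$. Then $H^1(P,V)$ is a line on which $J$ acts by $\chi^3\det^{-1}$.
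\item[(b)] If $V$ is irreducible, then $G_n$ contains a scalar $\lambda\not\equiv1\bmod p$. In particular $H^1(\Q,M_n)\to H^1(K_n,M_n)^{G_n}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ generate $P$. The norm $(u-1)^{p-1}$ kills $V$, as $p\geq3$. So the natural map $H^1(P,V)\to\Hom(P,V/V^P)$ is an isomorphism. The group $J$ acts on $P$ by $\chi^{-2}\det$, whence the claim.

(b) It is enough to treat $n=1$, since the $p^n$-th power of any lift of a scalar is a scalar with the same reduction. If $p$ divides $\#G$, then $G$ contains $\SL_2(\F_p)$ \cite[Proposition 15]{Se}, hence $-1$.

Suppose that $p\nmid\#G$ and that $G$ has no nontrivial scalar. Then $G$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ \cite[Proposition 16]{Se}. It is not abelian. It contains no Klein four-group, since such a subgroup of $\GL_2(\F_p)$ contains $-1$. So $G$ is dihedral of order $2k$ with $k>1$ odd. As $\det G=\F_p^\times$, this forces $p=3$. But then $k$ divides $48$ and is prime to $6$, which is absurd.
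\end{proof}

\begin{lemma}\label{inj}
The map \eqref{res} is injective if $V$ is irreducible, or if $n=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{group}(b) we may take $n=1$ and $V$ reducible. The kernel is $R_1\cap H^1(G,V)$. Assume that $H^1(G,V)\neq0$. Then $G$ has a normal Sylow subgroup $P$ of order $p$, and $H^1(G,V)=H^1(P,V)^G$. By Lemma \ref{group}(a), $\chi^3=\omega$.

Since $\omega$ is onto $\F_p^\times$, it follows that $3\nmid p-1$ and that $\chi$ is a power of $\omega$. Thus $K^P=\Q(\mu_p)$. By Mazur's theorem \cite{Ma}, a rational $p$-isogeny requires $p\leq19$ or $p\in\{37,43,67,163\}$, so $p\in\{3,5,11,17\}$. For these primes $\Q(\mu_p)$ has class number one \cite[Theorem 11.1]{Wa}. Therefore $K/K^P$ is ramified, and some inertia subgroup of $G$ contains $P$. A nonzero class of $H^1(G,V)$ is nonzero on $P$, so it does not lie in $R_1$.
\end{proof}

\begin{theorem}\label{main}
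Let $E$ be any elliptic curve over $\Q$, and $p$ any odd prime.
\begin{enumerate}
\item[(a)] The group $R_1$ embeds in $\Hom_G(\Cl_K,V)$, and
\[
s-1-\tau\leq\dim\big(R_1\cap\Sel_p(E/\Q)\big)\leq\dim R_1\leq s+\tau.
\]
In particular $m\geq s-1-\tau$.
\item[(b)] Suppose that $V$ is irreducible and $s\geq1$. If $p^n\nmid c_v$ for all $v\in S$, then $V^{\oplus(s-1)}$ is a quotient of the $G_n$-module $\Cl_{K_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The embedding is Lemma \ref{inj}. For $n=1$, the intersection $R_1\cap\Sel_p(E/\Q)$ is the kernel of each of the maps
\[
\Sel_p(E/\Q)\to\bigoplus_v\cK_v/(\cU_v\cap\cK_v),\qquad R_1\to\bigoplus_v\cU_v/(\cU_v\cap\cK_v).
\]
By Lemma \ref{local} their targets have dimensions at most $1+\tau$ and $\tau$.

(b) As $E(\Q)[p]=0$, the inclusion $V\subset M_n$ induces an injection on $H^1(\Q,-)$. Locally it sends $\kappa_1(x)$ to $p^{n-1}\kappa_n(x)$. Work at level $n$, and put $Q_v=\cK_v/(\cU_v\cap\cK_v)$. We obtain a map
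\[
\Sel_p(E/\Q)\longrightarrow\bigoplus_v p^{n-1}Q_v
\]
whose kernel embeds in $R_n[p]$.

Now $t_v\leq n-1$ for all $v$. Hence $p^{n-1}Q_v=0$ for $v\neq p$. The group $Q_p$ is killed by $p^n$ and has order less than $p^{2n}$, so $p^{n-1}Q_p$ has order at most $p$. Thus $\dim R_n[p]\geq s-1$. By Lemma \ref{inj}, there are $s-1$ linearly independent equivariant maps $\Cl_{K_n}\to V$. They are jointly surjective, as $V$ is absolutely irreducible.
\end{proof}

\begin{cor}\label{yes}
Let $V$ be irreducible. Suppose that $\Sh(E)[p^\infty]$ is finite and nonzero, or that $E(\Q)$ has rank at least $2$. If $p^n$ divides no Tamagawa number of $E$, then $V$ is a quotient of $\Cl_{K_n}$. The case $n=1$ answers the first part of Question \ref{ques}.
\end{cor}

\begin{proof}
In both cases $s\geq2$, by (C).
\end{proof}

\begin{remark}
The comparison of Kummer and unramified classes by means of component groups goes back at least to Schaefer \cite{Sc}. The condition $\chi^3=\omega$ is the one which appears in the classification by Lawson and Wuthrich \cite{LW} of the curves with $H^1(G,V)\neq0$. Lemma \ref{inj} says that their exceptional classes are always ramified.
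\end{remark}

\section{The converse}

Until Example 2, $V$ is assumed irreducible. Let $\overline I_v$ be the image of $I_v$ in $G$. Define $\Sigma$ to be the set of primes $v$ such that $\overline I_v$ has a normal subgroup $P$ of order $p$, and the character $\chi$ of $\Gamma_v$ on $V/V^P$ satisfies $\chi^3=\omega$. Put $\sigma=\#\Sigma$. Let $L_v\subset H^1(\Q_v,V)$ consist of the classes which become unramified over $K$, and let $\Delta$ be the minimal discriminant of $E$.

\begin{lemma}\label{sigma}
\begin{enumerate}
\item[(a)] The space $L_v/H^1_{\ur}(\Q_v,V)$ has dimension $1$ if $v\in\Sigma$, and is zero otherwise. If $v\in\Sigma$ and $v\neq p$, then $L_v=H^1(\Q_v,V)$.
\item[(b)] A prime $\ell\neq p$ of multiplicative reduction lies in $\Sigma$ if and only if $p\nmid\ord_\ell\Delta$ and $a_\ell\equiv\ell\bmod p$. Any other $v\in\Sigma$ is a prime of additive reduction, with $v=p$ or $p=3$.
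\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\widehat\Z$ has cohomological dimension one, $H^1(\Q_v,V)\to H^1(I_v,V)^{\Gamma_v}$ is onto. Hence $L_v/H^1_{\ur}\cong H^1(\overline I_v,V)^{\Gamma_v}$. This is zero if $p\nmid\#\overline I_v$. It is zero too if a Sylow $p$-subgroup $P$ of $\overline I_v$ is not normal, for then $-1\in\SL_2(\F_p)\subset\overline I_v$. In the remaining case it equals $H^1(P,V)^{\Gamma_v}$, and Lemma \ref{group}(a) applies.

Let $v\in\Sigma$, $v\neq p$, and put $h=h^0(\Q_v,V)$, so that $h\leq1$. Local duality and the Euler characteristic formula give $\dim H^1(\Q_v,V)=2h\leq h+1=\dim L_v$.

(b) At a multiplicative prime $\ell\neq p$, the Tate curve exhibits $V$ as an extension of $\delta$ by $\omega\delta$, where $\delta$ is unramified and takes the value $a_\ell=\pm1$ on Frobenius. The group $\overline I_\ell$ has order $p$ if $p\nmid\ord_\ell\Delta$, and is trivial otherwise. This gives the first assertion.

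Primes $\ell\neq p$ of good reduction are not in $\Sigma$. If $E$ is semistable at $p$, then either $\overline I_p$ has order prime to $p$ or $\chi$ is unramified \cite[\S1]{Se}, so $p\notin\Sigma$. If $\ell\neq p$ is additive and $p\geq5$, then either $\#\overline I_\ell$ divides $24$ or $\chi$ is a ramified quadratic character, so $\ell\notin\Sigma$.
\end{proof}

Identify $V^\vee(1)$ with $V$ by the Weil pairing. Let $Y\subset H^1(\Q,V)$ be the group of classes which are unramified outside $p$, locally trivial at the primes of $\Sigma\setminus\{p\}$, and orthogonal to $L_p$ at $p$. The last condition is empty if $p\notin\Sigma$ and $E(\Q_p)[p]=0$.

\begin{theorem}\label{formula}
If $V$ is irreducible, then
\[
m=\sigma-1+\dim Y,\qquad\text{and}\qquad \max(s-\tau,\sigma)-1\leq m\leq s+\tau+\sigma.
\]
If $\sigma=0$, then $\Hom_G(\Cl_K,V)=R_1$.
\end{theorem}

\begin{proof}
By Lemma \ref{group}(b), $\Hom_G(\Cl_K,V)$ is the subgroup of $H^1(\Q,V)$ defined by the local conditions $L_v$. By Lemma \ref{sigma}(a), the annihilators of the $L_v$ define $Y$. In (B), the global terms vanish, $h^0(\R,V)=1$, and the sum over $v$ is $\sigma$. This proves the formula.

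Lemma \ref{sigma}(a) also shows that $R_1$ has codimension at most $\sigma$ in $\Hom_G(\Cl_K,V)$. The other assertions now follow from Theorem \ref{main}(a).
\end{proof}

The groups $H^1(\overline I_v,V)$ enter \cite[\S4]{PS} as an error term in an upper bound for $m$. The theorem shows that their Frobenius invariants force $m$ to be large, much as ramified primes do in genus theory.

In the two examples below we take $p=3$. Ranks and analytic orders of $\Sh$ are from \cite{Cr}. We also use that the $p$-part of the Birch and Swinnerton-Dyer formula holds for curves of conductor less than $5000$ and analytic rank at most one, when $E[p]$ is irreducible \cite{Mil}.

\medskip
\noindent{\bf Example 1.} The curve $203a2$,
\[
y^2+y=x^3-x^2-2150x-37668,
\]
has $\Delta=-7\cdot29^5$. Its reduction is split multiplicative at $7$ and non-split multiplicative at $29$. So $c_7=c_{29}=1$ and $\Sigma=\{7,29\}$. It has rank $0$ and $\Sh(E)[3]=0$. It has $5$ points over each of $\F_2$ and $\F_3$, and no point of order $5$ over $\Q_7$, so $E(\Q)=0$.

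Frobenius at $2$ has characteristic polynomial $X^2+2X+2$, which is irreducible mod $3$, and $\overline I_7$ has order $3$. Hence $G=\GL_2(\F_3)$. All the hypotheses of Question \ref{ques} hold, and the reduction at $3$ is even good. Yet $m\geq\sigma-1=1$, so the converse is false.

\medskip
\noindent{\bf Example 2.} The lower bound in Theorem \ref{formula} is attained by the curve $58a1$,
\[
y^2+xy=x^3-x^2-x+1.
\]
Here $\Delta=-2^2\cdot29$, both bad primes are non-split multiplicative, and there are $7$ points over $\F_3$. So the reduction at $3$ is supersingular, $V$ is irreducible, and $\Sigma=\{2,29\}$. The rank is $1$ and $\Sh(E)[3]=0$.

For $Q=(0,1)$ one finds $x(7Q)=4/9$. Thus $\kappa_1(Q)$ spans the Kummer line at $3$, and spans $\Sel_3(E/\Q)$. By global reciprocity, a class of $Y$ is orthogonal to $\kappa_1(Q)$ at $3$. The Kummer line is its own annihilator, so $Y\subset\Sel_3(E/\Q)$. But $\kappa_1(Q)$ is nonzero at $2$, because $2Q=(1,-1)$ reduces mod $2$ to a smooth point of order $3$. Therefore $Y=0$ and $m=1$.

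\medskip
Example 1 is typical. Order the curves $y^2=x^3+Ax+B$, with $A,B\in\Z$ and no prime $q$ satisfying both $q^4\mid A$ and $q^6\mid B$, by the height $\max(4|A|^3,27B^2)$.

\begin{theorem}\label{density}
Fix an odd prime $p$ and an integer $k\geq1$. For a set of elliptic curves of density one, $G=\GL_2(\F_p)$, and $(\Sym^iV\otimes\det^j)^{\oplus k}$ is a quotient of $\Cl_K$ for all $0\leq i\leq p-2$ and all $j$.
\end{theorem}

\begin{proof}
By Duke \cite{Du}, for a set of curves of density one the mod $q$ representation is surjective for every prime $q$. So assume that $G=\GL_2(\F_p)$, and let $P$ be a Sylow $p$-subgroup. The module $W=\Sym^iV\otimes\det^j$ is absolutely irreducible, and its restriction to $P$ is a single Jordan block of size $i+1<p$. Hence $\dim H^1(P,W)=1$ and $\dim H^1(G,W)\leq1$.

Let $t$ be the number of primes $\ell\equiv1\bmod p$ of split multiplicative reduction with $\ord_\ell\Delta=1$. At such a prime, $\Gamma_\ell$ and $I_\ell$ have the same image in $G$, a conjugate of $P$. Let $L_v\subset H^1(\Q_v,W)$ be the classes which become unramified over $K$. As in Lemma \ref{sigma},
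\[
\dim L_v-h^0(\Q_v,W)=\dim H^1(\overline I_v,W)^{\Gamma_v},
\]
and this equals $1$ at each of our $t$ primes. By (B), the group $H$ defined by the $L_v$ has dimension at least $t-1-(p-1)$. Restriction maps $H$ to $\Hom_G(\Cl_K,W)$ with kernel inside $H^1(G,W)$. Therefore
\[
\dim\Hom_G(\Cl_K,W)\geq t-p-1.
\]

A prime $\ell\equiv1\bmod p$ is counted by $t$ exactly when $(A,B)\equiv(-3a^2,2a^3)\bmod\ell$ with $3a$ a nonzero square, and $\ell^2\nmid4A^3+27B^2$. This congruence condition has density at least $(\ell-1)^2/(2\ell^3)$. The conditions at any finite set of primes are independent, and the sum of their densities diverges by Dirichlet's theorem. Apply Chebyshev's inequality to larger and larger finite sets of primes. It shows that the curves with $t<k+p+1$ have density zero.
\end{proof}

\begin{cor}\label{no}
For $p=5$, more than $20\%$ of all elliptic curves over $\Q$, in the sense of lower density, satisfy the hypotheses of Question \ref{ques}, have $\Sh(E)[5]=0$, and have $V$ as a quotient of $\Cl_K$.
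\end{cor}

\begin{proof}
Bhargava and Shankar show that at least $20.62\%$ of elliptic curves have trivial $5$-Selmer group; this is how \cite[Theorem 5]{BS} is proved. By \cite{Du} and Theorem \ref{density}, outside a set of density zero there is no rational torsion, $G=\GL_2(\F_5)$, and $m>0$. It remains to discard the curves with $5\mid c_\ell$ for some $\ell$. At such an $\ell$ the reduction is multiplicative and $\ord_\ell\Delta\geq5$.

If $\ell\geq5$, then $\ell\nmid A$, and for given $A$ the integer $B$ lies in at most two classes mod $\ell^5$. Up to height $X$ only primes $\ell\ll X^{1/5}$ occur, so the total error in counting these pairs is $O(X^{1/3+1/5})=o(X^{5/6})$.

If $\ell\leq3$, the equation is not minimal at $\ell$, since its invariants $c_4=-48A$ and $c_6=-864B$ are divisible by $\ell$. For $\ell=3$ this gives $27\mid A$ and $27\mid B$. For $\ell=2$ it gives $A$ odd and $2^{13}\mid4A^3+27B^2$, so that $B$ determines $A$ mod $2^{11}$. The discarded curves thus have upper density at most
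\[
\zeta(10)\Big(2^{-11}+3^{-6}+2\sum_{\ell\geq5}\ell^{-5}\Big)<0.003.\qedhere
\]
\end{proof}

\section{A corrected converse}

In this section $V$ is irreducible. We single out the part of the class group which does reflect the Selmer group.

For a number field $F$, let $\Cl_{F,S}$ be the quotient of $\Cl_F$ by the classes of the primes above $S$. In the setting of Question \ref{ques}, $S$ is empty and this is just $\Cl_F$. For a linear form $f:M_n\to\Z/p^n$, let $F_f\subset K_n$ be the fixed field of the stabilizer of $f$. We say that $\varphi\in\Hom_{G_n}(\Cl_{K_n},M_n)$ \emph{descends} if, for every $f$, the character $f\circ\varphi$ factors through the norm map $\Cl_{K_n}\to\Cl_{F_f,S}$. Let $D_n$ be the group of those $\varphi$ which descend.

\begin{lemma}\label{descend}
Restriction identifies $D_n$ with the group of classes $c\in H^1(\Q,M_n)$ such that
\begin{equation}\label{cyc}
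c(g)\in(g-1)M_n
\end{equation}
whenever $g$ lies in an inertia group, or in a decomposition group above $S$.
\end{lemma}

\begin{proof}
For a cocycle $c$, the function $f\circ c$ restricts to a character $c_f$ of $\Gal(\overline\Q/F_f)$. The subgroup $(g-1)M_n$ is the intersection of the kernels of the forms fixed by $g$. So the stated condition says that every $c_f$ is unramified everywhere and split above $S$, that is, a character of $\Cl_{F_f,S}$. Restriction of characters corresponds to composition with the norm. Hence a class satisfying the condition restricts to an element of $D_n$.

Conversely, let $\varphi\in D_n$. By Lemma \ref{group}(b) it comes from a unique class $c$, and some $z\in\Gal(\overline\Q/\Q)$ acts on $M_n$ as a scalar $\lambda\not\equiv1\bmod p$. Given $f$, there is a character $\psi$ of $\Cl_{F_f,S}$ such that $\psi-c_f$ factors through $\Gal(K_n/F_f)$. As $z$ is central in $G_n$, it normalizes $\Gal(\overline\Q/F_f)$, and conjugation by $z$ fixes $\psi-c_f$. On the other hand, the identity
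\[
c(zgz^{-1})=z\,c(g)+(1-zgz^{-1})c(z)
\]
gives $c_f(zgz^{-1})=\lambda c_f(g)$. Therefore $(\lambda-1)c_f(g)=\psi(zgz^{-1})-\psi(g)$. This shows that $c_f$ is a character of $\Cl_{F_f,S}$.
\end{proof}

The inclusion $M_n\subset M_{n+1}$ preserves \eqref{cyc}. So composition with the norm from $K_{n+1}$ to $K_n$ gives injections $D_n\to D_{n+1}$. Put $D_\infty=\bigcup_nD_n\subset H^1(\Q,E[p^\infty])$.

\begin{lemma}\label{inertia}
Let $c:I_v\to M_n$ be a cocycle satisfying \eqref{cyc} for all $g\in I_v$. Then $c$ is a coboundary in each of the following cases: $v\neq p$; $n=1$; $p\geq7$; $E$ is semistable at $p$.
\end{lemma}

\begin{proof}
By \eqref{cyc}, $c$ factors through the image $I$ of $I_v$ in $G_n$, and it is a coboundary on every cyclic subgroup. It is therefore a coboundary on every subgroup whose Sylow $p$-subgroups are cyclic. This settles the cases $v\neq p$ and $n=1$. Let now $v=p$, so that $\det I=(\Z/p^n)^\times$.

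First suppose that $E$ is potentially ordinary or potentially multiplicative at $p$. In a suitable basis $e_1,e_2$ the group $I$ is upper triangular, and the lower diagonal entry is the reduction of a character $I_p\to\Z_p^\times$ of finite order. Such a character is the Teichm\"uller lift of some $\omega^k$. Hence the kernel of $\det$ on $I$ is unipotent, and so cyclic, say generated by $u$.

Choose $\gamma\in I$ whose determinant generates $(\Z/p^n)^\times$, so that $I=\langle\gamma,u\rangle$. Its diagonal entries $\alpha,\beta$ satisfy $\alpha/\beta\equiv\omega(\gamma)^{1-2k}\not\equiv1\bmod p$. After changing $e_2$ we may thus take $\gamma$ diagonal. Subtracting a coboundary, assume that $c(\gamma)=0$. By \eqref{cyc}, $c(u)=(u-1)ye_2$ for some $y$, and this is a multiple of $e_1$. Applying $c$ to the relation $\gamma u\gamma^{-1}=u^{\alpha/\beta}$ gives
\[
\alpha\,c(u)=(\alpha/\beta)\,c(u).
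\]
Since $\beta$ is a Teichm\"uller lift, either $\beta-1$ is a unit or $\beta=1$. In the first case $c(u)=0$, so $c=0$. In the second case $c$ is the coboundary of $ye_2$.

Next suppose that $E$ is potentially supersingular at $p$. Write $I=P\rtimes\langle\delta\rangle$, with $P$ a $p$-group and $\delta$ of order prime to $p$. If the eigenvalues of $\delta$ on $V$ are not in $\F_p$, then $\delta^{p+1}$ acts on $V$ as the scalar $\omega(\delta)\neq1$. Its $p^n$-th power is then a scalar on $M_n$ with the same reduction, and $H^1(I,M_n)=0$. So we may assume that $\delta^{p-1}=1$.

We claim that $1$ is not an eigenvalue of $\delta$ on $V$. The curve acquires good reduction over an extension of $\Q_p^{\ur}$ of degree $e<p-1$. Indeed, $e=1$ in the semistable case. For $p\geq7$ one has $e\leq6$, and $e=6$ forces the reduction to have $j=0$, which is ordinary when $p=7$. If $1$ were an eigenvalue, the finite flat group scheme $E[p]$ over that extension would have a subquotient of order $p$ with trivial Galois action. For $e<p-1$ a finite flat commutative group scheme is determined by its generic fibre \cite[Th\'eor\`eme 3.3.3]{Ra}, so this subquotient would be \'etale. This is impossible, as $E[p]$ is connected. Thus $M_n^\delta=0$.

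Normalize $c$ so that $c(\delta)=0$. Let $C\subset P$ be a cyclic subgroup normalized by $\delta$. On $C\langle\delta\rangle$ the cocycle $c$ is the coboundary of an element fixed by $\delta$, hence is zero. It remains to see that such subgroups $C$ generate $P$. The Frattini quotient of $P$ is a sum of eigenlines for $\delta$. Let $C$ be a minimal $\delta$-stable subgroup whose image is a given eigenline $\Lambda$. The Frattini quotient of $C$ is also a sum of eigenlines, and one of them maps onto $\Lambda$. By minimality that line is the whole Frattini quotient, so $C$ is cyclic. Hence $c=0$.
\end{proof}

Write $C(b)=\Z/p^b$ for $0\leq b<\infty$, and $C(\infty)=\Q_p/\Z_p$.

\begin{theorem}\label{structure}
Let $V$ be irreducible, and let the root number of $E$ be $(-1)^\varepsilon$ with $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item[(a)] If $S$ is empty, then $D_1=R_1$, and $s$ is whichever of $\dim D_1$ and $\dim D_1+1$ is congruent to $\varepsilon$ mod $2$.
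\item[(b)] Let $S$ be arbitrary. If $p\leq5$, assume that $E$ is semistable at the primes of $S\cup\{p\}$. Then $D_\infty\cong\bigoplus_{i\geq1}C(b_i)$ for some $\infty\geq b_1\geq b_2\geq\cdots$, almost all zero, and
\[
\Sel_{p^\infty}(E/\Q)\cong(\Q_p/\Z_p)^\varepsilon\oplus\bigoplus_{i\geq1}C(b_{2i-1+\varepsilon})^{\oplus2}.
\]
In particular, if $E(\Q)$ and $\Sh(E)[p^\infty]$ are finite, then
\[
\Sh(E)[p^\infty]\cong\big(\Z/p^{b_1}\oplus\Z/p^{b_3}\oplus\Z/p^{b_5}\oplus\cdots\big)^{\oplus2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=\Sel_{p^\infty}(E/\Q)$. As $E(\Q)[p]=0$, we have $\Sel_{p^n}(E/\Q)=X[p^n]$.

(a) Lemmas \ref{descend} and \ref{inertia} give $D_1=R_1$. Theorem \ref{main}(a) gives $s-1\leq\dim R_1\leq s$. Finally $s\equiv\varepsilon\bmod2$ by (C).

(b) We first show that $D_\infty\subset X$. Let $c\in D_n$. At a prime $v\notin S$, the class $c$ is unramified by Lemma \ref{inertia}, so it lies in $\cK_v$ by Lemma \ref{local}. At a prime $v\in S$ the reduction is split multiplicative, since $c_v\leq4$ for additive reduction and $c_v\leq2$ for non-split reduction. The Tate curve gives an exact sequence of $\Gamma_v$-modules
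\[
0\longrightarrow\mu_{p^n}\longrightarrow M_n\stackrel{f}{\longrightarrow}\Z/p^n\longrightarrow0.
\]
By \eqref{cyc}, $f\circ c$ vanishes on $\Gamma_v$, so $c$ comes from $H^1(\Q_v,\mu_{p^n})$. The map $\mu_{p^n}\to E(\overline\Q_v)$ factors through $\overline\Q_v^\times$. By Hilbert's Theorem 90, $c$ dies in $H^1(\Q_v,E)$, as required.

Next let $c$ lie in the kernel of $X\to E(\Q_p)\otimes\Q_p/\Z_p\cong\Q_p/\Z_p$. Since $E(\Q_v)\otimes\Q_p/\Z_p=0$ for $v\neq p$, the class $c$ is trivial in $H^1(\Q_v,E[p^\infty])$ for every $v$. For $n$ large it therefore comes from a class of $\Sel_{p^n}(E/\Q)$ which is locally trivial at $p$ and at the bad primes. That class is unramified elsewhere, so it lies in $D_n$. It follows that $X/D_\infty$ is a subquotient of $\Q_p/\Z_p$.

Write $X\cong\bigoplus_iC(\lambda_i)$ with $\lambda_1\geq\lambda_2\geq\cdots$. Its subgroup $D_\infty$ has a decomposition of the same kind, which defines the $b_i$. For $k\geq1$,
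\[
\#\{i:\lambda_i\geq k\}=\dim\,(p^{k-1}X)[p],\qquad\#\{i:b_i\geq k\}=\dim\,(p^{k-1}D_\infty)[p].
\]
The group $p^{k-1}X/p^{k-1}D_\infty$ is a quotient of $X/D_\infty$, so its $p$-torsion has order at most $p$. The first of the two numbers thus exceeds the second by $0$ or $1$. This means that
\[
\lambda_1\geq b_1\geq\lambda_2\geq b_2\geq\cdots.
\]
By (C), $\lambda_1=\infty$ if $\varepsilon=1$, and $\lambda_{2i-1+\varepsilon}=\lambda_{2i+\varepsilon}$ for all $i\geq1$. Both of these numbers must then equal $b_{2i-1+\varepsilon}$.
\end{proof}

When $G=\GL_2(\F_p)$, the nonzero linear forms $f$ on $V$ are all conjugate. They define a single field $F=F_f$ up to isomorphism, of degree $p^2-1$ and with Galois closure $K$.

\begin{cor}\label{HR}
Assume the hypotheses of Question \ref{ques}, for any odd $p$ and any reduction at $p$, with $\Sh(E)[p^\infty]$ finite. The following are equivalent.
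\begin{enumerate}
\item[(i)] $\Sh(E)[p]\neq0$.
\item[(ii)] The field $F$ has an unramified cyclic extension of degree $p$ whose Galois closure $L$ over $\Q$ satisfies $\Gal(L/K)\cong V$ as a $G$-module.
\end{enumerate}
If $\sigma=0$, they hold exactly when $V$ is a quotient of $\Cl_K$. If $\sigma\geq2$, then $V$ is a quotient of $\Cl_K$ whether they hold or not.
\end{cor}

\begin{proof}
Here $\varepsilon=0$ and $s=\dim\Sh(E)[p]$. By Theorem \ref{structure}(a), (i) is equivalent to $D_1\neq0$.

A nonzero $\varphi\in D_1$ is onto $V$, and $f\circ\varphi$ comes from a nonzero character of $\Cl_F$. The conjugates of $f$ span $V^\vee$. So the extension of $F$ defined by this character has as Galois closure the extension of $K$ defined by $\varphi$. This gives (ii).

Conversely, let $\psi:\Cl_F\to\Z/p$ define an extension as in (ii). Then $L/K$ is unramified, and gives an equivariant surjection $\varphi:\Cl_K\to V$. The composite of $\psi$ with the norm equals $f'\circ\varphi$ for a nonzero form $f'$ fixed by $\Gal(K/F)$. Such a form is a multiple of $f$. Thus $f\circ\varphi$ factors through the norm, and by conjugation $\varphi$ descends.

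The last two assertions follow from Theorem \ref{formula}.
\end{proof}

If $L(E,1)\neq0$ and the $p$-part of the Birch and Swinnerton-Dyer formula holds for $E$ (see \cite{SU} for many cases), then (i) says that $p$ divides $L(E,1)/\Omega_E$. The corollary is then an equivalence of Herbrand-Ribet type.

\begin{remark}
The group $R_1$ depends only on the Galois module $V$. Consider two curves with the same irreducible $E[p]$, the same root number, and Tamagawa numbers prime to $p$. By Theorem \ref{structure}(a) they have the same $p$-Selmer rank, whatever their reductions at $p$. This bears on the question about congruent curves raised in the introduction of \cite{PS}.
\end{remark}

\begin{remark}
Several ideas in this section have been used elsewhere. Fields of degree $p^2-1$ are the basis of explicit $p$-descent \cite{SS}. Condition \eqref{cyc} is the one studied by Dvornicich and Zannier \cite{DZ} for local-global divisibility, and the use of an element of order dividing $p-1$ in Lemma \ref{inertia} follows Gillibert and Ranieri \cite{GR}. The kernel of $X\to E(\Q_p)\otimes\Q_p/\Z_p$ is the fine Selmer group. Fine Selmer groups are compared with class groups in infinite towers in \cite{CS} and \cite{HO}, and Kim \cite{Ki} uses self-duality to pass from the structure of the fine Selmer group to that of the usual one.
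\end{remark}

\end{document}
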